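\documentclass{article}
\usepackage{fullpage}
\usepackage[ruled,noend]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb{P}}

\title{Stability in Random Hedonic Games via Repeated Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When people are divided into teams, some of them may wish to switch, and there need not be any division in which all such moves are either unattractive or vetoed.
Bullinger and Kraiczy showed that this obstacle is atypical. In an additively separable hedonic game with independent utilities drawn uniformly from $(-1,1)$, an efficient algorithm finds, with high probability, a partition into almost equal coalitions of logarithmic size that is individually stable and contractually Nash-stable.
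Their algorithm has three stages, and its analysis follows the conditional distribution of the utilities through each of them.

We give a short proof of this theorem.
Our algorithm repeats a single step, in which a bipartite matching adds one agent to each coalition.
Individual rationality and exit denial hold whenever it returns a partition, and entry denial follows by flipping signs.
Apart from Hall's theorem, the proof uses only independence, symmetry, and union bounds.
\end{abstract}

\section{Introduction}

Suppose that the students of a large course have to be assigned to project groups, and that each of them has an opinion about every other.
A student who is unhappy with the assignment may try to move to another group or to work alone.
The organizer would like an assignment that survives such attempts.

\emph{Hedonic games} model situations of this kind \citep{DrGr80}.
In the additively separable case, an agent values a group, or \emph{coalition}, by adding up her values for its other members.
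A partition is \emph{individually stable} if every profitable move is vetoed by a member of the coalition being joined, and \emph{contractually Nash-stable} if every profitable move is vetoed by a member of the coalition being left \citep{BoJa02,SuDi07}.
Both kinds of partition can fail to exist.

\citet{BuKr24} proved that the picture changes when the values are independent and uniform on $(-1,1)$.
Their main result is an efficient algorithm whose output, with high probability, consists of coalitions of almost equal size $\Theta(\log n)$, where $n$ is the number of agents, and is
\begin{itemize}
\item \emph{individually rational}: nobody would rather be alone,
\item \emph{entry-denying}: each coalition has a veto against each outsider, and
\item \emph{exit-denying}: each agent is held back by a member of her own coalition.
\end{itemize}
Such a partition satisfies both stability concepts.
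The algorithm first builds cliques of mutual friends, then merges them twenty at a time, and finally places the agents left over by the first two stages.
Much of the proof is spent on what each stage reveals about the utilities needed later.
This suggests the following question.
\begin{center}
\textit{Can all three properties be obtained from one rule for admitting an agent to a coalition?}
\end{center}

\paragraph{Our Contribution}
We show that they can, and obtain a short proof of the full theorem (Theorem~\ref{thm:main}).
Our algorithm grows all coalitions in parallel, by one matching per round, until each has $s=\lceil 3\log_2 n\rceil$ or $s+1$ members.
Three observations replace the bulk of the original analysis.

First, a coalition need not be a clique, or a union of cliques, to keep its members content.
Most members can give up their veto over newcomers in exchange for a weighted vote, which a random newcomer passes with probability $\frac12$.
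This removes the merging stage and its concentration inequalities.
Second, a matching places all agents of a round at once, so there are no leftover agents.
Third, if we always take the lexicographically first matching, then lowering utilities between different coalitions of the output does not change the output.
This yields entry denial without computing any conditional distribution and without the FKG inequality.

The proof also gives a little more than was known: \emph{every} agent obtains utility $\Omega(\log n)$, and the probability that anything goes wrong is at most $1/n$ for large $n$.

\section{Related Work}

Additively separable hedonic games go back to \citet{BoJa02}.
Deciding whether such a game has an individually stable partition is NP-complete \citep{SuDi10}, and the same holds for contractual Nash stability \citep{Bull22}.
Random instances have been studied for stability by \citet{BuKr24} and for welfare by \citet{BCS25}.

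The closest work is that of \citet{BuKr24}, and we are not aware of another proof of their theorem.
The model and the notions of entry and exit denial are theirs.
So are two ideas that we reuse: building a surplus from pairs of agents who value each other by at least $\frac12$, and making coalitions large enough for a union bound over all pairs of a coalition and an outsider.
They also exploit monotonicity for entry denial, by way of the FKG inequality.
We use none of their lemmas.
Their second result, on the nonexistence of Nash-stable partitions, is a separate statement, which we neither use nor reprove.\footnote{Readers interested in that result should note that Lemma~7.1 of the June 2024 arXiv version, on which its proof relies, does not hold as stated. The lemma asserts $\prod_i q_i^{s_i}\le (z/k)^n$, but for $(s_1,s_2)=(1,2)$ and $(q_1,q_2)=(\frac13,\frac23)$ the two sides are $\frac4{27}$ and $\frac18$. This has no bearing on their algorithmic theorem.}

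Our tools are classical.
The weighted vote is an instance of the multiplicative weights method \citep{LiWa94}, with the linear update analyzed by \citet{CMS07} and \citet{AHK12}.
Potentials of this type are a standard way to keep many running sums under control in online balancing \citep{Spen77,BaSp20}.
Perfect matchings in random bipartite graphs were analyzed by \citet{ErRe64}, and growing the classes of a balanced partition by successive matchings is a familiar device in random graph theory, for instance in equitable coloring \citep[see, e.g.,][]{KrPa09}.
What is new here is the admission rule that brings these tools to bear on hedonic games, together with the sign-flipping proof of entry denial.

\section{Preliminaries}

We write $[m]:=\{1,\dots,m\}$. An empty sum equals $0$ and an empty product equals $1$.

\subsection{Hedonic Games}

An \emph{additively separable hedonic game} $(N,u)$ consists of the agents $N=[n]$ and a real number $u_a(b)$ for each ordered pair of distinct agents.
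A \emph{coalition} is a nonempty set $C\subseteq N$, and a member $a\in C$ derives utility $u_a(C):=\sum_{b\in C\setminus\{a\}}u_a(b)$ from it.
For a partition $\pi$ of $N$, the coalition containing $a$ is $\pi(a)$, and $u_a(\pi):=u_a(\pi(a))$.

\subsection{Stability and Denial}

A move of agent $a$ from $\pi(a)$ to a different $C\in\pi\cup\{\emptyset\}$ is \emph{profitable} if $u_a(C\cup\{a\})>u_a(\pi)$.
The partition $\pi$ is \emph{individually stable} if for each profitable move some $b\in C$ has $u_b(a)<0$.
It is \emph{contractually Nash-stable} if for each profitable move some $b\in\pi(a)\setminus\{a\}$ has $u_b(a)>0$.
Moreover, $\pi$ is
\begin{itemize}
\item \emph{individually rational} if $u_a(\pi)\ge0$ for all $a\in N$,
\item \emph{entry-denying} if for all $C\in\pi$ and $a\in N\setminus C$, some $b\in C$ has $u_b(a)<0$, and
\item \emph{exit-denying} if for all $a\in N$, some $b\in\pi(a)\setminus\{a\}$ has $u_b(a)>0$.
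\end{itemize}
Individual rationality makes moves to $\emptyset$ unprofitable and entry denial vetoes all other moves, so together they imply individual stability.
Exit denial implies contractual Nash stability.

\subsection{Random Hedonic Games}

In a \emph{random hedonic game}, the values $u_a(b)$ are independent and distributed according to $U(-1,1)$, the uniform distribution on $(-1,1)$.
All probabilities refer to this model.
Throughout, utilities lie in $(-1,1)$ and $n$ is larger than a suitable absolute constant.

\section{Design of the Matching Algorithm}\label{sec:design}

We fix the parameters
\[
s:=\lceil 3\log_2 n\rceil,\qquad k:=\lfloor n/s\rfloor,\qquad t:=\lfloor s/20\rfloor,\qquad \eta:=1/100 .
\]
Since $n$ is large, we have $t\ge1$ and $k\ge s$.

\subsection{Outline of the Analysis}

The algorithm maintains $k$ coalitions and admits agents to them in increasing order.
The first $t$ members of a coalition are its seniors, and we insist that they like, and are liked by, all other members.
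Since $t$ is a small multiple of $\log n$, this leaves each agent a choice of many coalitions.
It also gives every later member, or junior, a surplus of $t/2$.
The only danger for a junior is that the agents arriving after her use up this surplus.
To prevent this, the juniors vote on each newcomer, and those who have fared badly so far carry more weight.

In this section, we define the algorithm and show that it finds all the matchings it needs.
Section~\ref{sec:properties} establishes the three properties of its output.

\subsection{Admitting Agents to Coalitions}

For a coalition $C$, the set $S(C)$ of \emph{seniors} consists of its $\min\{t,|C|\}$ smallest members.
The remaining members form the set $J(C)$ of \emph{juniors}.
The \emph{weight} of a junior $b$ is
\[
w_b(C):=\prod_{c\in C,\ c>b}\bigl(1-\eta\,u_b(c)\bigr).
\]
Weights are positive and depend only on utilities within $C$.

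\begin{definition}
An agent $a>\max C$ \emph{fits} the coalition $C$ if
\begin{align}
&u_a(b)\ge\tfrac12\ \text{ and }\ u_b(a)\ge\tfrac12\quad\text{for all }b\in S(C),\tag{F1}\label{F1}\\
&\textstyle\sum_{b\in J(C)}u_a(b)\ge0,\quad\text{and}\tag{F2}\label{F2}\\
&\textstyle\sum_{b\in J(C)}w_b(C)\,u_b(a)\ge0.\tag{F3}\label{F3}
\end{align}
\end{definition}

Split $N$ into consecutive \emph{layers} $L_1,\dots,L_{s+1}$.
The first $s$ layers have $k$ agents each, so $L_1=[k]$.
The last one contains the remaining $n-sk<s\le k$ agents and may be empty.
We identify a matching of all agents of $L_j$ to indices in $[k]$ with the sequence of indices assigned to these agents, taken in increasing order of the agents, and compare such matchings lexicographically.

\begin{algorithm}[ht]
\caption{Coalition formation by repeated matching}\label{alg:main}
\KwIn{Additively separable hedonic game $(N,u)$}
\KwOut{Partition $\pi$, or failure}
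$C_i\leftarrow\{i\}$ for all $i\in[k]$\\
\For{$j=2,\dots,s+1$}{
$G_j\leftarrow$ the bipartite graph on $L_j$ and $[k]$ with an edge $(a,i)$ whenever $a$ fits $C_i$\\
\lIf{no matching in $G_j$ covers $L_j$}{\KwRet failure}
$M_j\leftarrow$ the lexicographically first matching in $G_j$ that covers $L_j$\\
$C_i\leftarrow C_i\cup\{a\}$ for all $(a,i)\in M_j$
}
\KwRet $\pi=\{C_1,\dots,C_k\}$
\end{algorithm}

Unless it fails, Algorithm~\ref{alg:main} partitions $N$ into $k$ coalitions of size $s$ or $s+1$.
It runs in polynomial time.
Indeed, each weight is a product of at most $s$ factors, and $M_j$ is found with at most $k^2$ bipartite matching computations, by giving each agent in turn the least index for which the matching can still be completed.

\subsection{Existence of the Matchings}

We need a standard estimate in the spirit of \citet{ErRe64} and include its proof.
It uses the theorem of \citet{Hall35}: a bipartite graph has a matching covering one of its sides if every subset $A$ of that side has at least $|A|$ neighbors.

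\begin{lemma}\label{lem:matching}
Consider a random bipartite graph on $L$ and $[k]$, where $|L|\le k$, whose edges are present independently, each with probability at least $p$.
The probability that no matching covers $L$ is at most $4k^2e^{-pk/2}$.
\end{lemma}

\begin{proof}
By adding vertices adjacent to all of $[k]$, we may assume $|L|=k$.
We may also assume $x:=k^2e^{-pk/2}\le\frac12$, as the claim is trivial otherwise.
If no matching covers $L$, Hall's theorem gives nonempty sets $A\subseteq L$ and $B\subseteq[k]$ with $|A|+|B|=k+1$ and no edge between them.
There are at most $2\binom ki\binom k{i-1}\le2k^{2i}$ pairs of sets with these sizes and $\min\{|A|,|B|\}=i$.
Each has $|A||B|\ge ik/2$, and hence spans no edge with probability at most $e^{-pik/2}$.
A union bound gives $\sum_{i\ge1}2x^i\le4x$.
\end{proof}

\begin{theorem}\label{thm:success}
On a random hedonic game, Algorithm~\ref{alg:main} fails with probability $e^{-\Omega(n^{2/5}/\log n)}$.
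\end{theorem}

\begin{proof}
Fix a round $j$ and condition on all utilities within $L_1\cup\dots\cup L_{j-1}$.
These determine whether round $j$ is reached and, if so, the current coalitions and their weights.
The presence of an edge $(a,i)$ in $G_j$ then depends only on the utilities between $a$ and the members of $C_i$.
We have not conditioned on these, and different edges use disjoint sets of them, so the edges are independent.

For a given edge, the three conditions also involve disjoint sets of utilities.
Condition \eqref{F1} consists of at most $2t$ independent events of probability $\frac14$.
Each of \eqref{F2} and \eqref{F3} asks that a random variable that is symmetric about $0$ be nonnegative, which has probability at least $\frac12$.
Since $2^s\le 2n^3$, each edge is therefore present with probability at least
\[
p:=\tfrac14\cdot16^{-t}\ \ge\ \tfrac14\cdot2^{-s/5}\ \ge\ \tfrac18\,n^{-3/5}.
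\]
By Lemma~\ref{lem:matching}, the algorithm fails in one of its $s$ rounds with probability at most $4sk^2e^{-pk/2}$, and $pk=\Omega(n^{2/5}/\log n)$.
\end{proof}

\section{Properties of the Algorithm}\label{sec:properties}

We now turn to the returned partition.
Of its three properties, only entry denial involves probability.

\subsection{Individual Rationality}

\begin{theorem}\label{thm:ir}
If Algorithm~\ref{alg:main} returns $\pi$, then $u_b(\pi)\ge s/100$ for every agent $b$.
\end{theorem}

\begin{proof}
By \eqref{F1}, a senior values every other member of her coalition by at least $\frac12$, so her utility is at least $(s-1)/2$.

For the juniors, we follow the total weight $W(C):=\sum_{b\in J(C)}w_b(C)$ of a coalition as it grows.
It is $0$ as long as there are no juniors.
When $a$ joins $C$ as a junior, \eqref{F3} gives
\[
W(C\cup\{a\})=1+W(C)-\eta\sum_{b\in J(C)}w_b(C)\,u_b(a)\le W(C)+1 .
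\]
Hence every $C\in\pi$ has $W(C)\le|J(C)|\le s$.
Let $b\in J(C)$, and let $z:=\sum_{c\in C,\,c>b}u_b(c)$ be her utility from the at most $s$ members who joined after her.
Since weights are positive, $w_b(C)\le s$.
Using $\ln(1-y)\ge-y-y^2$ for $|y|\le\frac12$, we obtain
\[
\ln s\ \ge\ \ln w_b(C)\ \ge\ -\eta z-\eta^2s,
\qquad\text{and so}\qquad
z\ge-\frac{s}{100}-100\ln s .
\]
By \eqref{F1} and \eqref{F2}, her utility from the members who joined before her is at least $t/2\ge\frac s{40}-\frac12$.
Altogether,
\[
u_b(\pi)\ge\frac{3s}{200}-\frac12-100\ln s ,
\]
which is at least $s/100$ for large $n$.
\end{proof}

\subsection{Entry Denial}

The algorithm looks at utilities between agents who end up in different coalitions, so we cannot treat these as fresh randomness.
The next lemma is all we need to know about this dependence.

\begin{lemma}\label{lem:monotone}
Suppose that Algorithm~\ref{alg:main} returns $\pi$ on $(N,u)$.
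Let $u'$ arise from $u$ by lowering some values $u_b(a)$ with $\pi(a)\neq\pi(b)$.
Then it also returns $\pi$ on $(N,u')$.
\end{lemma}

\begin{proof}
We show by induction that the two runs choose the same matchings.
Suppose that they enter round $j$ with the same coalitions.
Each of these lies inside a coalition of $\pi$, so the weights are the same in both runs.
As the weights are positive, lowering utilities cannot turn any of \eqref{F1}--\eqref{F3} from false to true.
Thus the graph $G_j'$ for $u'$ is a subgraph of the graph $G_j$ for $u$.
An edge of $M_j$ depends only on utilities within one coalition of $\pi$, and so remains present in $G_j'$.
Being lexicographically first in $G_j$, the matching $M_j$ is also first in $G_j'$.
\end{proof}

\begin{theorem}\label{thm:entry}
On a random hedonic game, the probability that Algorithm~\ref{alg:main} returns a partition that is not entry-denying is at most $1/(sn)$.
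\end{theorem}

\begin{proof}
Fix a partition $\pi$ into $k$ coalitions of size at least $s$, and let $\mathcal A_\pi$ be the set of utility profiles on which the algorithm returns $\pi$.
Fix also $C\in\pi$ and $a\in N\setminus C$, and let
\[
\mathcal B:=\{u\in\mathcal A_\pi\colon u_b(a)>0\text{ for all }b\in C\}.
\]
For $D\subseteq C$, let $\mathcal B_D$ be the image of $\mathcal B$ under the map that replaces $u_b(a)$ by $-u_b(a)$ for all $b\in D$.
This map preserves the distribution of $u$, so $\Prob(\mathcal B_D)=\Prob(\mathcal B)$.
The $2^{|C|}$ sets $\mathcal B_D$ have different sign patterns and are therefore disjoint.
By Lemma~\ref{lem:monotone}, all of them are contained in $\mathcal A_\pi$.
Hence
\[
\Prob(\mathcal B)\le2^{-|C|}\,\Prob(\mathcal A_\pi)\le n^{-3}\,\Prob(\mathcal A_\pi).
\]
Almost surely no value $u_b(a)$ equals $0$, and there are at most $kn\le n^2/s$ choices of $C$ and $a$.
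So the probability that $\pi$ is returned and is not entry-denying is at most $\Prob(\mathcal A_\pi)/(sn)$.
Summing over $\pi$ proves the claim, because the events $\mathcal A_\pi$ are disjoint.
\end{proof}

\subsection{Exit Denial}

\begin{theorem}\label{thm:exit}
Every partition returned by Algorithm~\ref{alg:main} is exit-denying.
\end{theorem}

\begin{proof}
The first member of a coalition is a senior throughout.
By \eqref{F1}, she and each later member value each other by at least $\frac12$, so each denies the other's exit.
\end{proof}

Together, these results give the theorem of \citet{BuKr24}.

\begin{theorem}\label{thm:main}
Consider a random hedonic game with $n$ agents and utilities drawn from $U(-1,1)$, where $n$ is sufficiently large, and let $s=\lceil3\log_2n\rceil$.
Algorithm~\ref{alg:main} runs in polynomial time and, with probability at least $1-1/n$, returns a partition into $\lfloor n/s\rfloor$ coalitions of size $s$ or $s+1$ that is individually rational, entry-denying, and exit-denying, and that gives every agent utility at least $s/100$.
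In particular, this partition is individually stable and contractually Nash-stable.
\end{theorem}

\begin{proof}
The running time and the coalition sizes were established in Section~\ref{sec:design}.
By Theorems~\ref{thm:success} and~\ref{thm:entry}, the algorithm returns an entry-denying partition except with probability $e^{-\Omega(n^{2/5}/\log n)}+1/(sn)\le1/n$.
Theorems~\ref{thm:ir} and~\ref{thm:exit} supply the remaining properties.
\end{proof}

\section{Conclusion}

We have seen that one admission rule, applied through repeated matchings, produces partitions of a random hedonic game that are individually rational, entry-denying, and exit-denying.
The probabilistic part of the proof consists of finding the matchings and flipping signs.

Little about the uniform distribution is needed.
Suppose that the utilities are independent copies of a random variable $X$ on $(-1,1)$ that is symmetric about $0$ and has no atom at $0$.
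Choose $\theta>0$ with $\Prob(X\ge\theta)\ge\frac14$, replace $\frac12$ by $\theta$ in \eqref{F1}, and set $\eta=\theta/50$.
The proofs of Theorems~\ref{thm:success}, \ref{thm:entry}, and~\ref{thm:exit} carry over, and the proof of Theorem~\ref{thm:ir} gives every agent utility at least $\theta t-\eta s-(\ln s)/\eta=\Omega(s)$.

Our algorithm solves matching problems where that of \citet{BuKr24} proceeds greedily, and we have not tried to optimize its running time.
Like theirs, our analysis applies only to very large $n$.
It would be interesting to have guarantees for realistic numbers of agents, and to determine the smallest coalition size for which all three properties can be achieved.

\end{document}
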